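# A short proof that McDuff II₁ factors are strongly Kadison–Kastler stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron, Christensen, Sinclair, Smith, White and Wiggins proved that the factors $(L^\infty(X)\rtimes SL_n(\mathbb Z))\,\overline\otimes\,R$, $n\ge3$, are strongly Kadison–Kastler stable. We give a short proof from textbook facts. It does not use the crossed product structure, so it applies to every McDuff II₁ factor. An explicit average produces a linear map from one algebra into the other. This map supplies a small unitary that halves the error, and we iterate.

## 1. Introduction

All von Neumann algebras contain the identity operator, and $R$ is the hyperfinite II₁ factor. The Kadison–Kastler distance $d(M,N)$ is the Hausdorff distance between the unit balls of $M,N\subseteq B(H)$ [9]. An algebra $M$ is *strongly Kadison–Kastler stable* if for every $\varepsilon>0$ there is $\delta>0$ with the following property: in every faithful normal unital representation of $M$, each von Neumann algebra $N$ with $d(M,N)<\delta$ equals $uMu^*$ for a unitary $u$ with $\|u-1\|<\varepsilon$.

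**Theorem A.** *Let $M\cong M_0\,\overline\otimes\,R$ be a II₁ factor on an arbitrary Hilbert space $H$. If $N\subseteq B(H)$ is a von Neumann algebra with $d(M,N)\le 1/1500$, then there is a unitary $u$ on $H$ with*
$$uMu^*=N,\qquad \|u-1\|\le 48\,d(M,N).$$

Take $M_0=L^\infty(X,\mu)\rtimes SL_n(\mathbb Z)$, where $n\geq 3$ and the action is free, ergodic and probability measure preserving. This is a II₁ factor, so Theorem A gives the main theorem of [4, 5] in full, with $\delta=\min(1/1500,\varepsilon/48)$.

Write $N\subset_\delta M$ if $\operatorname{dist}(y,M)\le\delta\|y\|$ for all $y\in N$. We deduce Theorem A from an approximate version of the fact that $N\subseteq M$ and $N'\subseteq M'$ force $N=M$.

**Theorem B.** *Let $M$ be a II₁ factor and $N$ a von Neumann algebra on $H$, and let $0\le\delta\le1/500$. Suppose that $N\subset_\delta M$ and that $(N\otimes1_K)'\subset_\delta(M\otimes1_K)'$ for every Hilbert space $K$. Then $uMu^*=N$ for a unitary $u$ with $\|u-1\|\le16\delta$.*

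### Previous proofs

The original proof was announced in [4] and given in the 48-page paper [5]. It applies Christensen's embedding theorem [7] repeatedly and transfers the McDuff decomposition to $N$. It then moves both algebras to a common standard position and uses the basic construction to recognize a twisted crossed product. The twist is removed using $H^2_b(SL_n(\mathbb Z),L^\infty_{\mathbb R}(X))=0$, which rests on work of Burger, Monod and Shalom (see [3, 12]).

In September 2026, OpenAI proved strong stability for all von Neumann algebras [13]. The finite-factor case of that proof starts from the common standard position of [5, Lemma 4.10]. It constructs an amenable boundary action of a dense subgroup of the unitary group, and corrects nearby unitaries to an exact measurable cocycle over that boundary. Double ergodicity then yields a Jordan isomorphism. This is shown to be multiplicative, transported back to the original representation, and implemented there using a commutator estimate.

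### What is new

The new contribution is the proof. Apart from the explicit constants, Theorem A is contained in [13].

The argument uses no result of [4, 5, 13]. It needs no bounded cohomology, Cartan subalgebra, embedding theorem, common trace vector, boundary action, cocycle correction or Jordan map. Their place is taken by one construction, Proposition 3, which writes down a map $M\to N$ directly. Everything beyond the four textbook facts in Section 2 is proved here.

The idea of applying double ergodicity to the unitary group in this problem comes from [13]. Lemma 1 is a boundary-free form of double ergodicity [2, 3, 10], and Das and Peterson [8] studied related two-sided averages on $B(L^2(N))$. Iterating a quadratic improvement is a familiar device, used for instance by Kazhdan [11]. Lemma 4 is classical, due to Arveson [1] and Christensen [6].

## 2. Conventions

We write $U(N)$ for the unitary group of $N$, $\tau$ for the tracial state of a finite factor, and $\rho(y)$ for right multiplication by $y$ on $L^2(N)$. We use the following standard facts [14, 15].

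* **(F1)** Let $N$ be a finite factor. Its commutant on $L^2(N)$ is $\rho(N)$. For each partial isometry $v\in N$, the projections $1-v^*v$ and $1-vv^*$ are equivalent. Each positive normal functional has the form $\tau(\,\cdot\,D)$ with $D\in L^1(N)_+$.
* **(F2)** (Dixmier.) Given finitely many elements $y_i$ of a finite factor and $\varepsilon>0$, some convex combination of inner automorphisms takes every $y_i$ to within $\varepsilon$ of $\tau(y_i)1$.
* **(F3)** (Kadison–Sakai.) Every derivation of a von Neumann algebra into itself is inner.
* **(F4)** Any two faithful normal unital representations of a von Neumann algebra become unitarily equivalent after tensoring with $1_K$, for a large enough Hilbert space $K$.

A *mean* on a set $I$ is a state $m$ on $\ell^\infty(I)$, written $m_i f(i)$. The means on $I$ form a weak\* compact set. We apply means to bounded vector-valued and operator-valued functions by testing against vectors and normal functionals. The result lies in the weak\* closed convex hull of the values. Locally finite groups have two-sided invariant means.

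Distances to von Neumann algebras are attained, by weak\* compactness. If $g$ is unitary and $\|T-g\|\le\delta<1$, then $T$ is invertible and $|T|$ has spectrum in $[1-\delta,1+\delta]$. Hence
$$\big\|\,T|T|^{-1}-g\,\big\|\le2\delta. \tag{1}$$

## 3. Two means

A nonamenable group has no invariant mean. Every group, however, has a mean that is invariant "in the middle".

**Lemma 1.** *For every group $G$ there is a mean $m$ on $G\times G$ with the following property. For all bounded maps $\varphi,\psi$ from $G$ to a Hilbert space, the number*
$$m_{g,h}\,\langle\varphi(guh),\psi(g)\rangle$$
*does not depend on $u\in G$.*

*Proof.* Let $\mu$ be the uniform probability measure on a finite nonempty set $F\subseteq G$. Let $\nu$ be a weak\* cluster point of the means $\frac1n\sum_{j=1}^n\mu^{*j}$. For every bounded function $f$ on $G$,
$$\sum_u\mu(u)\,\nu_g f(ug)=\nu_g f(g)=\sum_u\mu(u)\,\nu_g f(gu). \tag{2}$$
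Put $\Phi(g)=\nu_h\varphi(gh)$. The first equality in (2) gives $\sum_u\mu(u)\Phi(gu)=\Phi(g)$. Therefore
$$\sum_u\mu(u)\|\Phi(gu)-\Phi(g)\|^2=\sum_u\mu(u)\|\Phi(gu)\|^2-\|\Phi(g)\|^2 .$$
By the second equality in (2), $\nu_g$ annihilates the right side. So $\nu_g\|\Phi(gu)-\Phi(g)\|^2=0$ for each $u\in F$. By Cauchy–Schwarz,
$$\nu_g\nu_h\langle\varphi(guh)-\varphi(gh),\psi(g)\rangle=\nu_g\langle\Phi(gu)-\Phi(g),\psi(g)\rangle=0\qquad(u\in F).$$
The mean $\nu_g\nu_h$ does not depend on $\varphi$ or $\psi$. Let $m$ be a cluster point of these means as $F$ increases to $G$. ∎

Now let a finite factor $N$ act on $H=L^2(N)\otimes K$ by left multiplication on the first factor. Call $S\in B(H)$ *flat* if, for each $\kappa\in K$, the number $\langle S(u\otimes\kappa),u\otimes\kappa\rangle$ does not depend on $u\in U(N)$.

**Lemma 2.** *There is a mean $m'$ on $U(N')$ such that $m'_a\,a^*Sa\in N$ for every flat $S$.*

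*Proof.* Suppose first that $K=\mathbb C$. We show that every flat $S$ lies in $N+\rho(N)$.

Let $p,q\in N$ be projections, and let $v\in pNq$ and $w\in p^\perp Nq^\perp$ be partial isometries. By (F1) there is a partial isometry $r\in N$ such that $u=\alpha v+\beta w+r$ is unitary for all $\alpha,\beta\in\mathbb T$. Since $\langle Su,u\rangle$ is constant in $(\alpha,\beta)$, its coefficient of $\alpha\bar\beta$ vanishes. That is, $\langle Sv,w\rangle=0$.

By polar decomposition and the spectral theorem, the partial isometries in $pNq$ span a dense subspace of $pNq$, and likewise for $p^\perp Nq^\perp$. Hence
$$p^\perp\rho(q^\perp)\,S\,p\,\rho(q)=0\qquad\text{for all projections }p,q\in N.$$
We have $[S,p]=p^\perp Sp-pSp^\perp$, and there is a similar formula for commutators with $\rho(q)$. So $[[S,p],\rho(q)]$ is a signed sum of four terms of the displayed form, and it vanishes. Thus $[S,N]\subseteq\rho(N)'=N$. By (F3), there is $y\in N$ such that $S-y$ commutes with $N$. This proves $S\in N+\rho(N)$.

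By (F2) and compactness, there is a mean $m''$ on $U(\rho(N))$ that averages every element of $\rho(N)$ to a scalar. This mean settles the case $K=\mathbb C$.

For general $K$, fix an orthonormal basis. Consider the group of its signed permutations that fix all but finitely many basis vectors. This group is locally finite and has commutant $\mathbb C1_K$. Let $\sigma$ be an invariant mean on it. If $S$ is flat, then $\sigma_b\,(1\otimes b)^*S(1\otimes b)$ is flat and commutes with $1\otimes B(K)$. It therefore equals $S_0\otimes1$ with $S_0$ flat on $L^2(N)$. So we can take $m'_a f(a)=m''_c\,\sigma_b\, f(c\otimes b)$. ∎

## 4. A linear map from $M$ into $N$

**Proposition 3.** *Let $N$ be a finite factor acting on $H=L^2(N)\otimes K$, and let $M$ be a II₁ factor on $H$. Suppose that $N\subset_\delta M$ and $N'\subset_\delta M'$, where $\delta<1$. Then there is a linear map $\Theta:M\to N$ of the form*
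$$\Theta(x)=x+A^*x+xA+\Psi(x),$$
*where $A\in B(H)$ and $\Psi:M\to B(H)$ satisfy $\|A\|\le4\delta$ and $\|\Psi\|_{cb}\le(4\delta)^2$.*

*Proof.* Let $G=U(N)$, and write $\rho(h)$ for $\rho(h)\otimes1\in N'$. Using (1), choose for each $g\in G$ and each $a\in U(N')$ unitaries
$$\tilde g\in M,\quad \hat a\in M'\qquad\text{with}\qquad\|\tilde g-g\|\le2\delta,\quad\|\hat a-a\|\le2\delta .$$
These choices need not have any regularity.

Let $m$ be the mean of Lemma 1. Call a bounded function $\zeta:G\times G\to H$ a *field*. Let $\mathcal E$ be the Hilbert space obtained from the fields by separation and completion for the form
$$\langle\zeta,\zeta'\rangle=m_{g,h}\langle\zeta(g,h),\zeta'(g,h)\rangle.$$
Define a $*$-representation $\pi$ of $M$ on $\mathcal E$ and an isometry $V:H\to\mathcal E$ by
$$(\pi(x)\zeta)(g,h)=\tilde gx\tilde g^*\,\zeta(g,h),\qquad (V\eta)(g,h)=g\rho(h)\eta .$$

Call a field $\zeta$ *tame* if there is a constant $C$ such that
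$$\|x\,\zeta(g,h)\|^2\le C\,\tau(x^*x)\qquad(x\in M,\ g,h\in G).$$
The tame fields form a linear space. It is invariant under $\pi(M)$ because $\tau$ is a trace. So the projection $P$ onto its closure in $\mathcal E$ commutes with $\pi(M)$. With $m'$ from Lemma 2, set
$$S_x=(PV)^*\pi(x)(PV),\qquad\Theta(x)=m'_a\,a^*S_xa\qquad(x\in M).$$
The projection $P$ is there because vector states have densities only in $L^1(M)$, whereas Lemma 1 requires a Hilbert space.

*Step 1: $P$ is given by truncation.* For $\eta\in H$, let $D_\eta\in L^1(M)_+$ satisfy $\langle x\eta,\eta\rangle=\tau(xD_\eta)$ for $x\in M$. For $t>0$ put
$$p_t(\eta)=1_{[0,t]}(D_\eta)\in M,\qquad\eta^t=p_t(\eta)\eta.$$
The projections $p_t(\eta)$ increase to $1$, and
$$0\le D_{\eta^t}=p_t(\eta)D_\eta\le t,\qquad\tau(1-p_t(\eta))\le\|\eta\|^2/t. \tag{3}$$

Let $\zeta$ be a field with values in the unit ball of $H$, and define $\zeta^t$ pointwise. By (3), $\zeta^t$ is tame. For $s<t$ we have $\|\zeta^t-\zeta^s\|^2=\|\zeta^t\|^2-\|\zeta^s\|^2$, pointwise and hence in $\mathcal E$. So $\zeta^t$ converges in $\mathcal E$ as $t\to\infty$, and its limit lies in the range of $P$. If $\zeta'$ is tame with constant $C$, then (3) gives
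$$|\langle\zeta-\zeta^t,\zeta'\rangle|\le\sup_{g,h}\big\|\big(1-p_t(\zeta(g,h))\big)\zeta'(g,h)\big\|\le(C/t)^{1/2}.$$
Therefore $P\zeta=\lim_{t\to\infty}\zeta^t$.

*Step 2: $\Theta$ takes values in $N$.* Fix $x\in M$ and a unit vector $\kappa\in K$. For $u\in G$ let $\varphi_t(u)=D_{(u\otimes\kappa)^t}$. By (3), $\varphi_t$ is a bounded map from $G$ to $L^2(M)$. The field $V(u\otimes\kappa)$ is $(g,h)\mapsto guh\otimes\kappa$, so Step 1 gives
$$\langle S_x(u\otimes\kappa),u\otimes\kappa\rangle=\lim_{t\to\infty}m_{g,h}\,\tau\big(\tilde gx\tilde g^*\,\varphi_t(guh)\big).$$
For each $t$, the mean on the right is independent of $u$, by Lemma 1 with $\psi(g)=\tilde gx^*\tilde g^*\in L^2(M)$. So $S_x$ is flat, and $\Theta(x)\in N$ by Lemma 2.

*Step 3: expansion of $\Theta$.* For $a\in U(N')$ define an isometry $W_a:H\to\mathcal E$ by
$$(W_a\eta)(g,h)=\tilde g\;\widehat{\rho(h)a}\;\eta .$$
Then $\|Va-W_a\|\le4\delta$. Since $\widehat{\rho(h)a}\in M'$, we have $\pi(x)W_a=W_ax$ for $x\in M$. For the same reason, (3) gives
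$$\|x\,(W_a\eta^t)(g,h)\|^2=\|x\tilde g\eta^t\|^2\le t\,\tau(x^*x).$$
So $W_a\eta^t$ is tame, and letting $t\to\infty$ shows that $PW_a=W_a$.

Thus $PVa=W_a+r_a$, where $r_a=P(Va-W_a)$ has norm at most $4\delta$. With $A_a=W_a^*r_a$ we obtain
$$a^*S_xa=(W_a+r_a)^*\pi(x)(W_a+r_a)=x+A_a^*x+xA_a+r_a^*\pi(x)r_a .$$
Now take $A=m'_aA_a$ and $\Psi(x)=m'_a\,r_a^*\pi(x)r_a$. ∎

## 5. Commutants

Write $\operatorname{ad}T$ for the map $x\mapsto[T,x]$. Part (b) of the next lemma is the only place where $R$ is used.

**Lemma 4** (Arveson, Christensen). *Let $M,N$ be von Neumann algebras on $H$.*

(a) *For $T\in B(H)$, we have $\operatorname{dist}(T,M')\le\frac12\|\operatorname{ad}T|_M\|_{cb}$.*

(b) *If $M\cong M_0\,\overline\otimes\,R$ and $M\subset_\delta N$, then $N'\subset_{3\delta}M'$.*

*Proof.* (a) By duality, it suffices to bound $|\omega(T)|$ for normal functionals $\omega$ of norm one that vanish on $M'$. Write $\omega=\langle(\,\cdot\otimes1)\xi,\eta\rangle$ with unit vectors $\xi,\eta\in H\otimes\ell^2$. The projection $p$ onto $\overline{(M'\otimes1)\xi}$ lies in $M\,\overline\otimes\,B(\ell^2)$ and satisfies $p\xi=\xi$ and $p\eta=0$. Hence
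$$2|\omega(T)|=|\langle[T\otimes1,\,2p-1]\xi,\eta\rangle|\le\|\operatorname{ad}T|_M\|_{cb}.$$
The inequality follows by compressing the contraction $2p-1$ to finite matrices over $M$.

(b) Regard $M_0$ and $R$ as commuting subalgebras that generate $M$. Write $R$ as the weak closure of an increasing union of unital matrix algebras $\mathbb M_{2^j}$. The finite tensor products of Pauli matrices generate a locally finite group whose linear span is this union. Let $\sigma$ be an invariant mean on that group, and put $E(X)=\sigma_b\,bXb^*$. Then $E$ is a contractive projection of $B(H)$ onto $R'$, and it maps $M_0'$ into $M_0'\cap R'=M'$.

Let $T\in N'$ be a contraction. Then $\|\operatorname{ad}T|_M\|\le2\delta$. Since $E$ averages over unitaries of $M$,
$$\|E(T)-T\|\le2\delta,\qquad\|\operatorname{ad}E(T)|_M\|\le2\delta .$$
The multiplication map $\mathbb M_{2^j}\otimes R'\to B(H)$ is an injective $*$-homomorphism, hence an isometry. It sends $\mathbb M_{2^j}\otimes M_0$ into $M$ and $1\otimes E(T)$ to $E(T)$. Therefore $\|\operatorname{ad}E(T)|_{M_0}\|_{cb}\le2\delta$.

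By (a), there is $X\in M_0'$ with $\|X-E(T)\|\le\delta$. Then $E(X)\in M'$ and $\|E(X)-E(T)\|\le\delta$, so $\|E(X)-T\|\le3\delta$. ∎

## 6. Halving the error

**Lemma 5.** *In the setting of Proposition 3, suppose that $\delta\le1/500$. Then there is a unitary $w$ with $\|w-1\|\le4\delta$ such that $Q=wMw^*$ satisfies $N\subset_{\delta/2}Q$ and $N'\subset_{\delta/2}Q'$.*

*Proof.* Put $\varepsilon=4\delta$, and take $\Theta,A,\Psi$ from Proposition 3. Write $A=s+k$ with $s^*=s$ and $k^*=-k$. Then $\|s\|,\|k\|\le\varepsilon$ and
$$\Theta(x)=x+[x,k]+sx+xs+\Psi(x).$$

We first remove the terms containing $s$. The element $q=\frac12(\Theta(1)-1)=s+\frac12\Psi(1)$ lies in $N$. Since $\|\Theta-\mathrm{id}\|_{cb}\le2\varepsilon+\varepsilon^2$, the map
$$x\mapsto q\Theta(x)-sx=q(\Theta(x)-x)+\tfrac12\Psi(1)x$$
has cb norm at most $\frac12(2\varepsilon+\varepsilon^2)^2+\frac12\varepsilon^2\le3\varepsilon^2$. The same bound holds for $x\mapsto\Theta(x)q-xs$. So the $N$-valued map
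$$\Theta_1(x)=\Theta(x)-q\Theta(x)-\Theta(x)q$$
is within $7\varepsilon^2$ of $x\mapsto x+[x,k]$ in cb norm.

The second derivative of $t\mapsto e^{-tk}xe^{tk}$ has norm at most $4\varepsilon^2\|x\|$, at every matrix level. By Taylor's formula, $x\mapsto x+[x,k]$ is within $2\varepsilon^2$ of $x\mapsto e^{-k}xe^k$ in cb norm.

Put $w=e^{-k}$, so that $\|w-1\|\le4\delta$. With $Q=wMw^*$ and $\theta(x)=\Theta_1(w^*xw)$, we have
$$\theta:Q\to N,\qquad\|\theta-\mathrm{id}\|_{cb}\le\gamma:=9\varepsilon^2=144\delta^2 .$$

For $T\in N'$ and $x\in Q$ we have $[T,x]=[T,x-\theta(x)]$. Hence $\|\operatorname{ad}T|_Q\|_{cb}\le2\gamma\|T\|$. Lemma 4(a) gives $N'\subset_\gamma Q'$, and $\gamma\le\delta/2$.

Finally, $N\subset_\lambda Q$ with $\lambda=9\delta$, because $N\subset_\delta M$ and $\|w-1\|\le 4\delta$. Given a contraction $y\in N$, choose $x\in Q$ with $\|x-y\|\le\lambda$. Then $\|\theta(x)-x\|\le\gamma(1+\lambda)$. Applying $N\subset_\lambda Q$ again, now to $y-\theta(x)\in N$, gives
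$$\operatorname{dist}(y,Q)\le\lambda\|y-\theta(x)\|+\|\theta(x)-x\|\le\lambda^2+\gamma(1+\lambda)^2\le250\delta^2\le\delta/2 .$$
This proves $N\subset_{\delta/2}Q$. ∎

## 7. Proofs of the theorems

*Proof of Theorem B.* We first check that $N$ is a finite factor (compare [9]).

Let $v\in N$ be an isometry, and choose $x\in M$ with $\|x-v\|\le\delta$. Then $x$ is bounded below by $1-\delta$. As $M$ is finite, $x$ is invertible, with $\|x^{-1}\|\le(1-\delta)^{-1}$. Since $\delta<1-\delta$, $v$ is invertible too. So $N$ is finite.

Let $p$ be a central projection of $N$. It is within $\delta$ of some $x\in M$ and, by the hypothesis for $K=\mathbb C$, of some $x'\in M'$. Then $\|uxu^*-x'\|=\|x-x'\|\le2\delta$ for all $u\in U(M)$. By (F2), $\|p-\tau(x)1\|\le3\delta<1/2$. Hence $p$ is $0$ or $1$, and $N$ is a factor.

By (F4), choose $K$ such that the action of $N\otimes1$ on $H\otimes K$ is unitarily equivalent to its action on $L^2(N)\otimes K$. Apply Lemma 5 repeatedly, starting from $M\otimes1$ and keeping $N\otimes1$ fixed. We obtain unitaries $w_j$ with $\|w_j-1\|\le8\delta\,2^{-j}$ such that $U_j=w_j\cdots w_1$ satisfies
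$$N\otimes1\subset_{2^{-j}\delta}U_j(M\otimes1)U_j^*,\qquad(N\otimes1)'\subset_{2^{-j}\delta}U_j(M\otimes1)'U_j^* .$$
The $U_j$ converge in norm to a unitary $U$ with $\|U-1\|\le8\delta$. In the limit both near inclusions become inclusions. Hence $U(M\otimes1)U^*=N\otimes1$.

It remains to return to $H$. There is a $*$-isomorphism $\alpha$ of $M$ onto $N$ with $U(x\otimes1)=(\alpha(x)\otimes1)U$. Let $T\in B(H)$ be the compression of $U$ to $H\otimes\kappa$, for a unit vector $\kappa\in K$. Then $\|T-1\|\le8\delta$ and $Tx=\alpha(x)T$ for $x\in M$. It follows that $T^*T\in M'$, so the unitary $u=T|T|^{-1}$ satisfies $uxu^*=\alpha(x)$. By (1), $\|u-1\|\le16\delta$. ∎

*Proof of Theorem A.* Put $d=d(M,N)$. Then $N\subset_d M$, and $M\otimes1_K\subset_d N\otimes1_K$ for every $K$. Lemma 4(b), applied on $H\otimes K$, gives $(N\otimes1_K)'\subset_{3d}(M\otimes1_K)'$. Apply Theorem B with $\delta=3d\le1/500$. ∎

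**Remark.** Let $d_{cb}(M,N)=\sup_nd(\mathbb M_n(M),\mathbb M_n(N))$. Using Lemma 4(a) in place of Lemma 4(b) gives a result for every II₁ factor $M$: if $d_{cb}(M,N)\le1/500$, then $N=uMu^*$ for a unitary $u$ with $\|u-1\|\le16\,d_{cb}(M,N)$.
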